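\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\on}{\operatorname}
\newcommand{\CM}{\on{CM}}
\newcommand{\sCM}{\underline{\on{CM}}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\End}{\on{End}}
\newcommand{\add}{\on{add}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Res}{\on{Res}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cc}{\mathfrak c}
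\newcommand{\tor}{\mathsf t}

\begin{document}

\title{Self-injective cluster tilting objects from symmetric curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a reduced plane curve singularity preserved by a finite group $G\subset\on{SL}_2(\C)$. The stable category of $G$-equivariant Cohen-Macaulay $R$-modules is 2-Calabi-Yau, and the Grassmannian cluster categories are of this form. For every $R$ and $G$ we determine whether this category has a cluster tilting object, and whether it has one with self-injective endomorphism algebra. Both answers are read off from the total transform of the curve in the minimal resolution of a Kleinian singularity. We deduce a complete list of the graded plane curve singularities, with any finite group of symmetries compatible with the grading, whose singularity category is the derived category of a 2-representation finite algebra.
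\end{abstract}

\maketitle

\section*{Introduction}

The 2-representation finite algebras are the two-dimensional counterpart of path algebras of Dynkin quivers. By a theorem of Herschend and Iyama \cite{HI11}, they are the truncations of self-injective Jacobian algebras, and these in turn are endomorphism algebras of cluster tilting objects $T$ with $T\cong T[2]$. One would therefore like to know which 2-Calabi-Yau categories contain such an object.

Pasquali \cite{Pas20} studied this question in the Grassmannian cluster category of Jensen-King-Su \cite{JKS16}. He showed that the cluster tilting object of a $(k,n)$-Postnikov diagram is self-injective exactly when the diagram is invariant under rotation by $2\pi k/n$. Pasquali, Th\"ornblad and Zimmermann \cite{PTZ19} then proved that such a diagram exists if and only if
\begin{equation}\label{eq:ptz}
k\equiv 0,\ 1\text{ or }-1 \pmod{n/\gcd(k,n)}.
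\end{equation}
These results concern only objects whose summands have rank one.

The Grassmannian cluster category is the stable category of Cohen-Macaulay modules over the curve $x^k=y^{n-k}$, equivariant for a cyclic subgroup of $\on{SL}_2(\C)$ of order $n$. Here we allow any finite group $G\subset\on{SL}_2(\C)$ and any reduced curve $R=\C[[x,y]]/(f)$, where $G$ acts on $f$ by a character $\chi$. The category $\sCM^G(R)$ is again 2-Calabi-Yau. For trivial $G$, Burban, Iyama, Keller and Reiten \cite{BIKR08} proved that it has a cluster tilting object if and only if all branches of the curve are smooth. The branches of $x^k=y^{n-k}$ are usually singular, so the answer must change in the presence of a group.

Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:main}) gives the answer in general. For a subgroup $K\subseteq G$, let $Y_K$ be the minimal resolution of $\C^2/K$. The image of the curve has a total transform in $Y_K$, made of its strict transform and the exceptional curves.
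\begin{itemize}
\item The category $\sCM^G(R)$ has a cluster tilting object if and only if all components of the total transform in $Y_G$ are smooth.
\item It has a self-injective cluster tilting object if and only if, for $K=\ker\chi$, all components of the total transform in $Y_K$ are smooth and no two distinct components in the same $G$-orbit meet.
\end{itemize}
In the Grassmannian case the second condition is \eqref{eq:ptz}. So that congruence expresses the smoothness of a curve on a toric surface, and objects of higher rank give no further pairs $(k,n)$.

We then pass to graded curves. Let $\Gamma\subset\on{GL}_2(\C)$ be a group whose identity component defines a positive grading, and let $f$ be a singular $\Gamma$-semi-invariant. Theorem \ref{thm:2rf} says when the $\Gamma$-equivariant singularity category of $f$ is the derived category of a 2-representation finite algebra. If $\Gamma$ is not abelian, this happens exactly when $f$ has even degree. If $\Gamma$ is abelian, then there are coordinates in which
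\[
\Gamma=\{\on{diag}(s,t)\mid s^p=t^q\},\qquad f=x^\epsilon y^\delta\prod_{i=1}^r(x^p-\lambda_iy^q),
\]
and it happens exactly when $p\equiv0,\pm1$ modulo $(p+q)/\gcd(p+q,\,rp+\epsilon-\delta)$.

Some members of this list were known. For $r=1$ and $\epsilon=\delta=0$, such algebras are constructed in \cite{Pas20,PTZ19}. Binary forms with the standard grading are treated in \cite[\S4]{Iya18}, and the curves $y(x^{n-1}-y)$, which give cluster categories of type $D$, in \cite{DL16}. Tilting objects for graded curves were constructed in \cite{BIY20} and studied further in \cite{IL25}, and \cite{HaI22} relates such singularity categories to cluster categories.

The proof splits the problem in two. The strict transform defines a tilting ideal in the completed preprojective algebra of an extended Dynkin diagram. Reducing along this ideal leaves two pieces: a category of Buan-Iyama-Reiten-Scott \cite{BIRS09}, and the non-equivariant Cohen-Macaulay category of the strict transform, to which \cite{BIKR08} applies. The use of chains of tilting ideals is taken from \cite{BIRS09}. The passage to finite length modules is modelled on \cite{JKS16,DI16}, and a similar splitting for a factorisation of $f$ appears in \cite{IW18}. To our knowledge, the new contributions are the ideal of Section \ref{sec:strict}, the splitting along it, and the criteria of Sections \ref{sec:main} and \ref{sec:2rf}. We do not classify all the cluster tilting objects in these categories, nor all self-injective quivers with potential.

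The article is organised as follows. Sections \ref{sec:notation} and \ref{sec:ct} fix notation and collect facts on cluster tilting objects. In Section \ref{sec:ideals} we prove the splitting for an arbitrary tilting ideal, and in Section \ref{sec:strict} we construct the ideal to which it is applied. Section \ref{sec:main} contains the main result, Section \ref{sec:2rf} treats 2-representation finite algebras, and Section \ref{sec:ex} gives examples.

\section{Notation and conventions}\label{sec:notation}

Modules are finitely generated left modules, and $D=\Hom_\C(-,\C)$. We write $\add X$, $\on{Sub}X$ and $\on{Fac}X$ for the summands, submodules and quotients of finite direct sums of copies of $X$.

Let $S=\C[[x,y]]$. The group $\on{GL}_2(\C)$ acts on $S$ through the span of $x$ and $y$. We fix a nonzero reduced non-unit $f\in S$ and put $R=S/(f)$. We also fix groups
\[
K\trianglelefteq\Gamma\subseteq\on{GL}_2(\C),\qquad K\subset\on{SL}_2(\C)\text{ finite},
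\]
such that $\gamma f=\chi(\gamma)f$ for a character $\chi$ of $\Gamma$. The group $\Gamma$ may be infinite.

Let $\Pi=S*K$ be the skew group algebra. Then $f\Pi=\Pi f$, and $B=\Pi/f\Pi=R*K$ has injective dimension one. We write $\CM^K(R)$ for the category of $B$-modules without nonzero submodules of finite length. It is a Krull-Schmidt Frobenius category, with projective objects $\add B$.

On its stable category, matrix factorisations give $[2]\cong-\otimes\chi^{-1}$. By Auslander-Reiten duality \cite{Aus78}, the Serre functor is the tensor product with the canonical module $R\otimes\det\otimes\chi^{-1}$. Since $\det$ is trivial on $K$, the category $\sCM^K(R)$ is 2-Calabi-Yau. In particular $\Ext^1_B(X,X')=0$ if and only if $\Ext^1_B(X',X)=0$, and we then call $X$ and $X'$ \emph{orthogonal}.

The group $\Gamma$ acts on $\Pi$ and $B$ by automorphisms, and so it acts on their modules. A module $X$ is \emph{$\Gamma$-stable} if $\add X$ is preserved by this action.

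Let $Z=S^K$, let $Y=Y_K\to\on{Spec}Z$ be the minimal resolution, and let $E$ be the closed fibre. Let $C\subset Y$ be the strict transform of the reduced curve $\on{Spec}R^K$. It is finite over $Z$, so it is a finite disjoint union of complete plane curve singularities, one for each point of $C\cap E$. Its irreducible components are called \emph{branches}. The \emph{total transform} is the union of $C$ and the exceptional curves, and $\Gamma$ permutes its components.

\begin{defin}
The triple $(K,\Gamma,f)$ is \emph{admissible} if every branch of $C$ is smooth, and no two distinct components of the total transform in the same $\Gamma$-orbit meet.
\end{defin}

\section{Cluster tilting objects}\label{sec:ct}

All exact categories in Sections \ref{sec:ct}--\ref{sec:main} have symmetric $\Ext^1$-vanishing. An object $T$ in such a category is \emph{rigid} if $\Ext^1(T,T)=0$, and \emph{cluster tilting} if $\add T=\{X\mid\Ext^1(T,X)=0\}$. Cluster tilting objects of a Frobenius category correspond to those of its stable category. We call $T$ \emph{self-injective} if its stable endomorphism algebra is self-injective. In a 2-Calabi-Yau category this holds if and only if $\add T=\add T[2]$, by \cite[Proposition 3.6]{IO13}.

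\begin{thm}[{\cite[Theorems 1.5 and 4.1]{BIKR08}}]\label{thm:bikr}
Let $g\in S$ be reduced, with irreducible factors $g_1,\dots,g_b$. Then $\CM(S/(g))$ has a cluster tilting object if and only if every $S/(g_i)$ is regular. In that case the basic cluster tilting objects are the $b!$ modules $\bigoplus_{i=1}^bS/(g_{\sigma(1)}\cdots g_{\sigma(i)})$, one for each ordering $\sigma$ of the branches.
\end{thm}

\begin{lemma}\label{lem:bongartz}
Suppose that $\CM^K(R)$ has a $\Gamma$-stable cluster tilting object. Then every $\Gamma$-stable rigid object $U$ lies in $\add T'$ for some $\Gamma$-stable cluster tilting object $T'$.
\end{lemma}

\begin{proof}
Let $T$ be basic, $\Gamma$-stable and cluster tilting. In the stable category take a triangle $T\to X\to U'\to T[1]$ whose last map is a minimal right $\add U$-approximation. Then $U\oplus X$ is cluster tilting: it is the Bongartz completion of $U$ \cite[\S4]{Jas15}. It is $\Gamma$-stable because minimal approximations are unique up to isomorphism.
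\end{proof}

\begin{lemma}\label{lem:ind}
Let $G\subset\on{SL}_2(\C)$ be a finite group acting on $f$ by a character. Let $H$ be a group of linear characters of $G$, and let $K$ be the intersection of their kernels. Then $\CM^G(R)$ has a cluster tilting object stable under tensoring with $H$ if and only if $\CM^K(R)$ has a $G$-stable cluster tilting object.
\end{lemma}

\begin{proof}
Restriction and induction are exact and adjoint on both sides, and
\[
\Ind\Res X\cong\bigoplus_{\eta\in H}X\otimes\eta,\qquad \Res\Ind M\cong\bigoplus_{g\in G/K}{}^gM.
\]
Let $T\in\CM^G(R)$ be cluster tilting and stable under $H$. Then $\Res T$ is $G$-stable, and it is rigid by the first formula. If $M$ is orthogonal to $\Res T$, then $\Ind M\in\add T$, so $M\in\add\Res T$ by the second formula. The converse follows by exchanging the roles of the two functors.
\end{proof}

\section{Tilting ideals}\label{sec:ideals}

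In this section and the next we assume $K\ne1$. Then $\Pi$ is Morita equivalent to the completed preprojective algebra of the extended Dynkin diagram of $K$. It has global dimension 2, and
\begin{equation}\label{eq:cy}
\Ext^i_\Pi(N,X)\cong D\Ext^{2-i}_\Pi(X,N)
\end{equation}
whenever $N$ has finite length. For a vertex $i$, let $e_i$ be a corresponding primitive idempotent and $I_i$ the annihilator of the corresponding simple module. Let $W$ be the affine Weyl group, with simple reflections $s_i$.

A \emph{tilting ideal} is a two-sided ideal $J$ such that $\Pi/J$ has finite length and $J$ is a tilting module of projective dimension at most one. As $\Pi$ has depth 2, every map $J\to\Pi$ is right multiplication by an element of $\Pi$. So $J$ has endomorphism algebra $\Pi$, and it is also tilting as a right module.

\begin{thm}[{\cite[\S\S III.1--III.2]{BIRS09}}]\label{thm:birs}
For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $I_w=I_{i_1}\cdots I_{i_l}$.
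\begin{enumerate}
\item The map $w\mapsto I_w$ is a bijection from $W$ to the set of tilting ideals. The functor $I_w\otimes^{\mathbf L}_\Pi-$ acts as $w$ on the Grothendieck group of finite length modules, which is the affine root lattice.
\item The category $\on{Sub}(\Pi/I_w)$ is closed under extensions of $\Pi$-modules. It is Frobenius with projective objects $\add(\Pi/I_w)$, and its stable category is 2-Calabi-Yau.
\item The module $\bigoplus_{j=1}^l\Pi/I_{i_1}\cdots I_{i_j}$ is cluster tilting in $\on{Sub}(\Pi/I_w)$. It has $l$ non-isomorphic indecomposable summands.
\end{enumerate}
\end{thm}

Fix a tilting ideal $J$ containing $f$, and put
\[
\bar B=\Pi/J,\qquad \cc=J/f\Pi,\qquad\cF=\on{Sub}\bar B,\qquad\cT=\CM^K(R)\cap\on{Fac}J.
\]
Since $J$ is tilting, $\on{Fac}J$ is a torsion class. We write $0\to\tor X\to X\to\overline X\to0$ for the canonical sequence of a module $X$. The category $\cT$ is closed under extensions in $\CM^K(R)$, and it contains $\cc$.

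\begin{lemma}\label{lem:torsion}
We have $\cF=\{N\mid\Hom_\Pi(J,N)=0\}$, and $\Ext^1_\Pi(\cF,\bar B)=0$.
\end{lemma}

\begin{proof}
Every map $J\to\Pi$ has image in $J$, and $\Ext^1_\Pi(J,J)=0$. Hence $\Hom_\Pi(J,\bar B)=0$, which gives one inclusion.

Suppose $\Hom_\Pi(J,N)=0$. Then $JN=0$, so $N$ has finite length. Moreover $\Ext^1_\Pi(\bar B,N)=0$, and so $\Ext^1_\Pi(N,\bar B)=0$ by \eqref{eq:cy}. In particular the second claim holds. Let $N_0$ be the intersection of the kernels of all maps $N\to\bar B$. As $N/N_0\in\cF$, every map $N_0\to\bar B$ extends to $N$, and is therefore zero. Thus
\[
\Ext^1_\Pi(J,N_0)\cong\Ext^2_\Pi(\bar B,N_0)\cong D\Hom_\Pi(N_0,\bar B)=0.
\]
Also $\Hom_\Pi(J,N_0)=0$. Since $J$ is tilting, $N_0=0$ and $N\in\cF$.
\end{proof}

For $N\in\cF$, let $\Omega N\in\CM^K(R)$ be the kernel of a surjection $B^n\to N$. It is well defined up to projective summands. By Lemma \ref{lem:torsion}, we have $\tor(\Omega N)=\cc^n$, and $\overline{\Omega N}$ is the syzygy of $N$ in the Frobenius category $\cF$.

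\begin{lemma}\label{lem:ext}
Let $N,N'\in\cF$.
\begin{enumerate}
\item $\Omega N$ is orthogonal to every object of $\cT$. In particular $\cc=\Omega\bar B$ is rigid.
\item $\Ext^1_B(\Omega N,\Omega N')\cong\Ext^1_\Pi(N,N')$.
\item If $X\in\CM^K(R)$ is orthogonal to $\cc$, then $X\oplus\cc^n\cong\Omega N_X\oplus\tor X$ for some $n$ and some $N_X\in\cF$ with $\overline{\Omega N_X}\cong\overline X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X\in\cT$. The change of rings spectral sequence for $\Pi\to B$ gives an exact sequence
\[
\Hom_B(\on{Tor}_1^\Pi(B,N),X)\to\Ext^2_B(N,X)\to\Ext^2_\Pi(N,X).
\]
The left term vanishes because $\on{Tor}_1^\Pi(B,N)$ has finite length. The right term is $D\Hom_\Pi(X,N)$, which vanishes by Lemma \ref{lem:torsion}. The middle term is $\Ext^1_B(\Omega N,X)$.

(2) Since $B$ has injective dimension one, there is an exact sequence
\[
\Ext^1_B(N,B^n)\to\Ext^1_B(N,N')\to\Ext^2_B(N,\Omega N')\to0.
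\]
The first map factors through $\Ext^1_B(N,\bar B^n)\subseteq\Ext^1_\Pi(N,\bar B^n)=0$. The middle term equals $\Ext^1_\Pi(N,N')$, because $\cF$ is closed under extensions and consists of $B$-modules.

(3) Choose an exact sequence $0\to\overline X\to\bar B^n\to N_X\to0$ in $\cF$. The preimage of $\overline X$ in $B^n$ is $\Omega N_X$, and it is an extension of $\overline X$ by $\cc^n$. The fibre product of $X$ and $\Omega N_X$ over $\overline X$ is an extension of $X$ by $\cc^n$, which splits by assumption. It is also an extension of $\Omega N_X$ by $\tor X\in\cT$, which splits by (1).
\end{proof}

\begin{prop}\label{prop:split}
\begin{enumerate}
\item If $M$ is cluster tilting in $\cF$ and $M'$ is cluster tilting in $\cT$, then $B\oplus\Omega M\oplus M'$ is cluster tilting in $\CM^K(R)$.
\item If $T$ is cluster tilting in $\CM^K(R)$ and $\cc\in\add T$, then $\overline T$ is cluster tilting in $\cF$ and $\tor T$ is cluster tilting in $\cT$. The number of non-isomorphic indecomposable summands of $T$ is the sum of those of $\overline T$ and $\tor T$.
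\end{enumerate}
\end{prop}

\begin{proof}
(1) The module $T=B\oplus\Omega M\oplus M'$ is rigid by Lemma \ref{lem:ext}. We have $\cc\in\add T$ because $\bar B\in\add M$. Let $X$ be orthogonal to $T$. By Lemma \ref{lem:ext}(3), both $\Omega N_X$ and $\tor X$ are orthogonal to $T$. Hence $N_X\in\add M$ and $\tor X\in\add M'$, so $X\in\add T$.

(2) By Lemma \ref{lem:ext}(3) we have $\add T=\add(\Omega N_T\oplus\tor T)$. So $N_T$ and $\tor T$ are rigid. If $X\in\cT$ is orthogonal to $\tor T$, then it is orthogonal to $T$, and $X=\tor X\in\add\tor T$. If $N\in\cF$ satisfies $\Ext^1_\Pi(N_T,N)=0$, then $\Omega N$ is orthogonal to $T$, so $\overline{\Omega N}\in\add\overline T$. Now $N\mapsto\overline{\Omega N}$ is an autoequivalence of the stable category of $\cF$, it sends $N_T$ to $\overline T$, and $\bar B\in\add\overline T$. Therefore $\overline T$ is cluster tilting.

Finally, the functor $X\mapsto\overline X$ is full on $\add T$, since $\Ext^1_B(T,\tor T)=0$. It therefore gives a bijection between the indecomposables of $\add T$ that it does not kill and the indecomposables of $\add\overline T$. It kills exactly $\add\tor T$.
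\end{proof}

The group $\Gamma$ acts on the extended Dynkin diagram and fixes the vertex of the trivial representation. The other vertices correspond equivariantly to the exceptional curves, and adjacent ones correspond to curves that meet.

\begin{lemma}\label{lem:fold}
Suppose that $J$ is preserved by $\Gamma$, and that no two distinct exceptional curves in the same $\Gamma$-orbit meet. Then $\cF$ has a $\Gamma$-stable cluster tilting object which is a direct sum of modules $\Pi/I_{w'}$.
\end{lemma}

\begin{proof}
Write $J=I_w$, so that $w$ is fixed by $\Gamma$. The right descents of $w$ form a union of orbits, and the reflections in an orbit $O$ commute. By induction on length, $w$ has a reduced expression that is a concatenation of blocks $w_O=\prod_{i\in O}s_i$. Let $w'$ be a product of initial blocks, let $O$ be the next orbit, and let $O'\subseteq O$. We have $I_je_i=\Pi e_i$ for $j\ne i$, so
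\[
I_{w'w_{O'}}e_i=\begin{cases}I_{w'w_O}e_i&\text{if }i\in O',\\ I_{w'}e_i&\text{otherwise.}\end{cases}
\]
Thus the module of Theorem \ref{thm:birs}(3) has the same additive closure as $\bigoplus\Pi/I_{w'}$, where $w'$ runs over the products of initial blocks. Each of these ideals $I_{w'}$ is preserved by $\Gamma$.
\end{proof}

\section{The ideal of the strict transform}\label{sec:strict}

Let $\cV$ be the pullback of the $Z$-module $S$ to $Y$, modulo torsion, and let $\cA$ be its sheaf of endomorphisms. We use the McKay correspondence in the following form \cite{KV00,VdB04}. The sheaf $\cV$ is a vector bundle, $H^0(\cA)=\Pi$, $H^1(\cA)=0$, and
\[
\mathbf R\Gamma(\cV\otimes-)\colon D^b(\on{coh}Y)\to D^b(\Pi\on{mod})
\]
is an equivalence. All these objects are compatible with the action of $\Gamma$. Define
\[
L=H^0(\cA\otimes\cO_Y(C)),\qquad J=Lf,\qquad B'=H^0(\cA|_C),
\]
where $L$ and $J$ are regarded inside $\Pi\otimes_Z\on{Frac}Z$.

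\begin{prop}\label{prop:strict}
The set $J$ is a tilting ideal of $\Pi$ that contains $f$ and is preserved by $\Gamma$. For this ideal, $N\mapsto H^0(\cV\otimes N)$ is an equivalence of exact categories $\CM(C)\to\cT$, compatible with $\Gamma$, and $\cc\cong B'$.
\end{prop}

\begin{proof}
We identify $Y\setminus E$ with the punctured spectrum of $Z$. Since $\Pi$ is a reflexive $Z$-module, $H^0(Y\setminus E,\cA)=\Pi$. The group $K$ acts freely on the punctured spectrum of $S$, so there the ideal $fS$ is generated by the ideal of $C$. Hence
\begin{equation}\label{eq:punct}
\cA f=\cA(-C)\quad\text{on }Y\setminus E.
\end{equation}
It follows that $J\subseteq\Pi$, with equality on the punctured spectrum. So $\Pi/J$ has finite length. As $L$ is a bimodule containing $\Pi$ and $f\Pi=\Pi f$, the set $J$ is a two-sided ideal containing $f$. It is preserved by $\Gamma$ because $C$ is.

Consider the sequence $0\to\cA\to\cA(C)\to\cA(C)|_C\to0$. The curve $C$ is affine and semilocal, and $H^1(\cA)=0$. Therefore $H^1(\cA(C))=0$, and there are isomorphisms of left modules
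\[
\cc=Lf/\Pi f\cong L/\Pi\cong H^0(\cA(C)|_C)\cong B'.
\]
The McKay equivalence sends $\cV^*$ to $\Pi$, so it sends the tilting bundle $\cV^*(C)$ to $L$. Thus $J\cong L$ is a tilting complex concentrated in degree zero. It has projective dimension at most one, being a left ideal in a ring of global dimension 2. So $J$ is a tilting ideal.

The algebra $B'$ is the endomorphism algebra of the free module $\cV|_C$. Hence $N\mapsto H^0(\cV\otimes N)$ is an equivalence from $\CM(C)$ to $\CM(B')$. By \eqref{eq:punct}, restriction to $C$ induces an inclusion $B\subseteq B'$ with cokernel of finite length. So $\CM(B')$ is a full subcategory of $\CM^K(R)$, and it remains to show that it equals $\cT$.

Every $B'$-module is a quotient of a sum of copies of $\cc$, which gives $\CM(B')\subseteq\cT$. Conversely, let $X\in\cT$, and choose an embedding $X\subseteq B^n$ with Cohen-Macaulay cokernel. Since $\Hom(X,\bar B)=0$, we have $X\subseteq\cc^n$. The image of $B'X$ in $\cc^n/X$ has finite length, and $\cc^n/X$ has no nonzero submodule of finite length. Thus $B'X=X$.
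\end{proof}

\section{Symmetric and self-injective cluster tilting objects}\label{sec:main}

We can now prove the main result. The group $K$ is again allowed to be trivial.

\begin{thm}\label{thm:main}
The category $\CM^K(R)$ has a $\Gamma$-stable cluster tilting object if and only if $(K,\Gamma,f)$ is admissible.
\end{thm}

\begin{proof}
We start with $\CM(C)$. By Theorem \ref{thm:bikr}, it has a cluster tilting object if and only if all branches are smooth. A basic one is then the same as a total order on the branches through each point of $C\cap E$. Such orders can be chosen $\Gamma$-equivariantly if and only if the stabiliser of each point fixes every branch through that point. Two branches meet exactly when they have the same closed point. So $\CM(C)$ has a $\Gamma$-stable cluster tilting object if and only if
\begin{equation}\label{eq:star}
\text{all branches are smooth, and distinct branches in the same orbit are disjoint.}
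\end{equation}
This proves the theorem for $K=1$, where $C=\on{Spec}R$. Assume $K\neq1$, and let $J$ be the ideal of Proposition \ref{prop:strict}.

Suppose that the triple is admissible. Then $\cT\simeq\CM(C)$ has a $\Gamma$-stable cluster tilting object $M'$, and $\cF$ has one by Lemma \ref{lem:fold}. By Proposition \ref{prop:split}(1), the module
\begin{equation}\label{eq:T}
T=B\oplus\bigoplus_{w'}I_{w'}/f\Pi\ \oplus M'
\end{equation}
is cluster tilting, where $w'$ runs over the elements occurring in Lemma \ref{lem:fold}. It is $\Gamma$-stable.

Conversely, suppose that a $\Gamma$-stable cluster tilting object exists. The module $\cc$ is rigid and $\Gamma$-stable, so by Lemma \ref{lem:bongartz} there is such an object $T$ with $\cc\in\add T$. By Proposition \ref{prop:split}(2), $\tor T$ is a $\Gamma$-stable cluster tilting object of $\cT\simeq\CM(C)$. Hence \eqref{eq:star} holds.

It remains to exclude that two distinct exceptional curves in the same orbit meet. The only automorphism of a Dynkin diagram with two adjacent vertices in one orbit is the reflection of type $A_{2r}$. So in this case $K$ is cyclic of odd order, and some $\gamma\in\Gamma$ acts on $K$ by inversion and exchanges the two middle vertices $i,j$. The character $\chi|_K$ is invariant under inversion, so it is trivial. Thus $f$ is central in $\Pi$, and it lies in the radical.

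Let $J'=I_{s_is_js_i}$, which is preserved by $\Gamma$. The quotient $\Pi/J'$ is the preprojective algebra of type $A_2$. Its radical contains no nonzero central element, so $f\in J'$. Applying Lemma \ref{lem:bongartz} and Proposition \ref{prop:split}(2) to $J'$, we obtain a $\Gamma$-stable cluster tilting object in $\on{Sub}(\Pi/J')=(\Pi/J')\on{mod}$. But this category has exactly two basic cluster tilting objects, each containing one of the two simple modules, and $\gamma$ exchanges them. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:main}
Let $G\subset\on{SL}_2(\C)$ be a finite group acting on $f$ by the character $\chi$.
\begin{enumerate}
\item $\sCM^G(R)$ has a cluster tilting object if and only if all branches of the strict transform in $Y_G$ are smooth.
\item Let $H$ be a group of linear characters of $G$ with common kernel $K$. Then $\sCM^G(R)$ has a cluster tilting object stable under tensoring with $H$ if and only if $(K,G,f)$ is admissible.
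\item $\sCM^G(R)$ has a self-injective cluster tilting object if and only if $(\ker\chi,G,f)$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
Part (2) follows from Lemma \ref{lem:ind} and Theorem \ref{thm:main}. Part (1) is the case $H=1$, since $G$ acts trivially on $Y_G$. Part (3) is the case $H=\langle\chi\rangle$, since $[2]\cong-\otimes\chi^{-1}$.
\end{proof}

The construction also gives the size of a cluster tilting object. Let $\Phi^+$ be the set of positive roots of the Dynkin diagram of $K$. For $\alpha\in\Phi^+$, let $E_\alpha$ be the corresponding cycle of exceptional curves.

\begin{prop}\label{prop:count}
Suppose that $C$ has $b$ branches, all smooth. Then every basic cluster tilting object of $\CM^K(R)$ has
\[
b+\sum_{\alpha\in\Phi^+}C\cdot E_\alpha
\]
indecomposable summands. The projective ones are indexed by the irreducible representations of $K$.
\end{prop}

\begin{proof}
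The number does not depend on the object \cite{DK08}. For $K=1$ it is given by Theorem \ref{thm:bikr}. Otherwise write $J=I_w$ for the ideal of Proposition \ref{prop:strict}. By Proposition \ref{prop:split} and Theorems \ref{thm:bikr} and \ref{thm:birs}, the number is $b+\ell(w)$.

Now $J\cong L\otimes_\Pi\Pi f$. The functor $\Pi f\otimes_\Pi-$ permutes the simple modules, and $L\otimes^{\mathbf L}_\Pi-$ corresponds to tensoring with $\cO_Y(C)$. The latter adds to the class of a sheaf supported on $E$ the multiple $C\cdot E'$ of the class of a point, where $E'$ is the support cycle. The class of a point is the minimal imaginary root. So $w$ is a diagram automorphism composed with the translation given by the intersection numbers with $C$. Its length is the number of positive real roots that this translation makes negative, which is $\sum_{\alpha\in\Phi^+}C\cdot E_\alpha$.
\end{proof}

\section{2-representation finite algebras}\label{sec:2rf}

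A finite dimensional algebra $\Lambda$ is \emph{2-representation finite} if it has global dimension at most 2 and a cluster tilting module. Let $\nu$ be the Serre functor of $D^b(\Lambda\on{mod})$, let $\nu_2=\nu[-2]$, and let $\cU_\Lambda=\add\{\nu_2^i\Lambda\mid i\in\Z\}$. An algebra of global dimension at most 2 is 2-representation finite if and only if $\cU_\Lambda[2]=\cU_\Lambda$ \cite[Theorem 3.1]{IO13}. In that case $\cU_\Lambda$ is a cluster tilting subcategory \cite{Iya11}. This means that it is functorially finite, and equal to both its left and its right $\Ext^1$-orthogonal.

In this section, $\Gamma\subset\on{GL}_2(\C)$ is a closed subgroup with identity component
\[
\Gamma^\circ=\{\on{diag}(t^a,t^b)\mid t\in\C^*\},\qquad a,b>0,
\]
and $f$ is a reduced semi-invariant polynomial in $(x,y)^2$. Put $G=\Gamma\cap\on{SL}_2(\C)$. Then $G$ is finite, $\Gamma=G\Gamma^\circ$, and $\Gamma^\circ$ is central. Let
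\[
\cD=\sCM^\Gamma\bigl(\C[x,y]/(f)\bigr)
\]
be the stable category of $\Gamma$-equivariant Cohen-Macaulay modules. If $\Gamma$ is abelian, these are the modules graded by its character group. As in Section \ref{sec:notation}, we have $[2]\cong-\otimes\chi^{-1}$ and $\nu_2\cong-\otimes\det$ on $\cD$. We write $\widehat X$ for the completion of $X$ at the origin.

If $\Gamma$ is not abelian, then $\Gamma^\circ$ is the group of scalars and $f$ is a binary form. If $\Gamma$ is abelian, then in suitable coordinates, and up to a scalar,
\begin{equation}\label{eq:abelian}
\Gamma=\{\on{diag}(s,t)\mid s^p=t^q\},\qquad f=x^\epsilon y^\delta\prod_{i=1}^r(x^p-\lambda_iy^q).
\end{equation}
Here $p,q\geq1$, $\epsilon,\delta\in\{0,1\}$, and the $\lambda_i$ are distinct and nonzero. The group $G$ is then cyclic of order $n=p+q$.

\begin{thm}\label{thm:2rf}
The following are equivalent.
\begin{enumerate}
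\item $\cD$ is equivalent to the bounded derived category of a 2-representation finite algebra.
\item $\sCM^G(R)$ has a self-injective cluster tilting object.
\item Either $\Gamma$ is not abelian and $f$ has even degree, or $\Gamma$ and $f$ are as in \eqref{eq:abelian} and
\[
p\equiv0,\ 1\text{ or }-1\pmod m,\qquad\text{where }\ m=\frac{p+q}{\gcd(p+q,\ rp+\epsilon-\delta)}.
\]
\end{enumerate}
\end{thm}

We need three lemmas. The first is the computation behind \eqref{eq:ptz}.

\begin{lemma}\label{lem:toric}
Let $\Gamma$ and $f$ be as in \eqref{eq:abelian} with $r\geq1$, and let $K\subseteq G$ have index $m$. Then $(K,G,f)$ is admissible if and only if $p\equiv0,\pm1\pmod m$.
\end{lemma}

\begin{proof}
The surface $Y_K$ is toric. The exceptional curves and the strict transforms of the axes are smooth and preserved by $G$. The branches of each curve $x^p=\lambda y^q$ form one $G$-orbit. Put $g=n/m$, and write $p=im+\alpha$ with $0\le\alpha<m$. The surface $Y_K$ has a chart with coordinates
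\[
u=x^{i+1}y^{i+1-g},\qquad v=x^{-i}y^{g-i},
\]
and $x^py^{-q}=u^\alpha v^{\alpha-m}$. So the strict transform of $x^p=\lambda y^q$ is $u^\alpha=\lambda v^{m-\alpha}$. If $\alpha=0$, it is a disjoint union of smooth branches. If $\alpha>0$, all its branches pass through the origin of the chart. Admissibility then requires a single smooth branch, which means $\alpha=1$ or $\alpha=m-1$.
\end{proof}

The next lemma extracts a tilting object from a cluster tilting subcategory. It is a variant of the slices of \cite{IO11} and of the construction in \cite{AIR15}.

\begin{lemma}\label{lem:slice}
Let $\cU\subseteq\cD$ be a cluster tilting subcategory with $\cU[2]=\cU=\nu_2\cU$, having finitely many $\nu_2$-orbits of indecomposables. Let $\phi$ be a real function on its indecomposables such that $\phi(\nu_2X)=\phi(X)-1$, and such that $\Hom(X,X')\neq0$ implies $\phi(X)\le\phi(X')$. Let $P$ be the sum of the indecomposables with $0\le\phi<1$. Then $P$ is a tilting object and its endomorphism algebra is 2-representation finite.
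\end{lemma}

\begin{proof}
Since $\Hom(X,\nu X)\ne0$ for indecomposable $X$, we have $\phi(X[2])\geq\phi(X)+1$. Hence $\Hom(P,P[2i])=0$ for $i<0$. For $i>0$ we have $\Hom(P,P[2i])\cong D\Hom(P[2i-2],\nu_2P)=0$. Odd shifts give zero because $\cU[2]=\cU$.

By \cite[Theorem 1]{GKO13}, every map $U_0\to U$ in $\cU$ extends to a sequence in $\cU$
\begin{equation}\label{eq:angle}
\cdots\to U[-2]\to U_2\to U_1\to U_0\to U\to U_2[2]\to\cdots
\end{equation}
which is exact under $\Hom(U',-)$ and $\Hom(-,U')$ for all $U'\in\cU$. It is glued from two triangles, so $U\in\add U_0*\add U_1[1]*\add U_2[2]$. We may take $U_1\to U_0$ right minimal. By exactness, a map in \eqref{eq:angle} is radical if and only if the next map is right minimal, and if and only if the previous map is left minimal.

Let $X$ be an indecomposable summand of $P$, and put $U=\nu X$. We claim that
\begin{equation}\label{eq:nuP}
U\in\add P*\add P[1]*\add P[2].
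\end{equation}
We have $\phi(U)\geq0$, so we may assume $\phi(U)\geq1$. Let $\cU_{<1}$ be the additive closure of the indecomposables with $\phi<1$. Only finitely many indecomposables of $\cU$ map nontrivially to $U$, because stable morphism spaces over $R$ are finite dimensional. So there is a minimal right $\cU_{<1}$-approximation $g\colon U_0\to U$. It is radical, and it is nonzero since $\Hom(X,U)\ne0$.

Extend $g$ to \eqref{eq:angle}. The maps $U_1\to U_0$ and $U_2\to U_1$ are radical by right minimality. The map $U\to U_2[2]$ is radical because $U$ is indecomposable and $g\ne0$. So all maps are radical. Thus every indecomposable summand of every term receives a nonzero map from the previous term, and maps nontrivially to the next. In particular $U_1,U_2\in\cU_{<1}$.

Let $V$ be an indecomposable summand of $U_2$, and let $h\colon U\to V[2]$ be the corresponding nonzero component. By Serre duality there is a map $k\colon\nu_2^{-1}V\to U$ with $hk\neq0$. As $hg=0$, the map $k$ does not factor through $g$. Hence $\phi(\nu_2^{-1}V)\geq1$, that is, $\phi(V)\geq0$. It follows that $\phi\geq0$ on the summands of $U_1$ and $U_0$ as well. This proves \eqref{eq:nuP}.

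The dual argument shows that $\nu^{-1}P$ also lies in the thick subcategory generated by $P$. This subcategory is therefore stable under $\nu_2^{\pm1}$. So it contains $\cU$, and it equals $\cD=\cU*\cU[1]$. Thus $P$ is tilting, and by \cite{Kel94} the category $\cD$ is the perfect derived category of its endomorphism algebra $\Lambda$.

Finally, present a $\Lambda$-module by a map $U_0\to U$ in $\add P$, and extend it to \eqref{eq:angle}. Then $U_1\in\cU_{<1}$. Each indecomposable summand of $U_2$ either maps nontrivially to $U_1$ or is a summand of $U[-2]$, so $U_2\in\cU_{<1}$. The functor $\Hom(P,-)$ sends $\cU_{<1}$ to projective modules and kills $U[-2]$. Hence $\Lambda$ has global dimension at most 3. Being finite, the global dimension equals the projective dimension of $D\Lambda$, which is at most 2 by \eqref{eq:nuP}. Since $\cU_\Lambda=\cU$, the algebra $\Lambda$ is 2-representation finite.
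\end{proof}

It remains to construct $\phi$. We grade modules by the weights of $\Gamma^\circ$, rescaled so that $\deg x+\deg y=1$. A nonzero graded Cohen-Macaulay module $X$ has \emph{level $d$} if $X_{<d}=0$ and $X_d$ generates a submodule of finite colength. Nonzero Cohen-Macaulay quotients of $X$, and in particular its nonzero summands, then have level $d$. A nonzero map from $X$ to a Cohen-Macaulay module cannot vanish on $X_d$. So if there is a nonzero degree preserving map from $X$ to a module of level $d'$, then $d\geq d'$.

\begin{lemma}\label{lem:level}
Let $K\trianglelefteq\Gamma$ be a diagonal subgroup of $G$ such that $(K,\Gamma,f)$ is admissible. Assume that $\Gamma$ is diagonal or that $f$ is coprime to $xy$. Then $\CM^K(R)$ has a $\Gamma$-stable cluster tilting object $\bigoplus_i\widehat M_i$, where each $M_i$ is $K\Gamma^\circ$-equivariant and has a level.
\end{lemma}

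\begin{proof}
First let $f$ be coprime to $xy$. If $K=1$, the summands in Theorem \ref{thm:bikr} are cyclic graded modules, and so they have a level. Otherwise take the object \eqref{eq:T}. The diagonal torus of $\on{GL}_2(\C)$ centralises $K$, so it preserves every ideal $I_{w'}$. Hence $I_{w'}/f\Pi$ is a direct sum of modules $(\mathfrak a/(f))\otimes\eta$, where $\mathfrak a$ is a monomial ideal and $\eta$ is a character. A monomial of least degree in $\mathfrak a$ is a non-zero-divisor modulo $f$, so these modules have a level. This applies to $B$ and to $\cc$.

Each summand $(\mathfrak a/(f))\otimes\eta$ of $\cc$ is a projective $B'$-module of rank one on every branch, so it corresponds to $\cO_C$. By Theorem \ref{thm:bikr}, an indecomposable summand of $M'$ is the quotient of this module by the elements supported on a certain set of branches. So it is graded and has a level.

Now let $\Gamma$ be diagonal and $f=zh$ with $z\in\{x,y\}$. Inductively, let $T_h$ be an object as required for $h$, with $T_h=0$ if $h$ is constant. As $B$ is a sum of cyclic graded modules, it suffices to show that $T_h\oplus B$ is cluster tilting.

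Since $R$ is reduced, $\CM^K(S/(h))$ is closed under extensions in $\CM^K(R)$. So $T_h\oplus B$ is rigid. Let $X$ be orthogonal to $T_h$, and let $X'\subseteq X$ be the submodule annihilated by $h$. Then $X/X'$ is Cohen-Macaulay over the regular ring $S/(z)$, so it is $S/(z)\otimes V$ for a representation $V$ of $K$. The kernel $zR\otimes V$ of $R\otimes V\to X/X'$ is projective in $\CM^K(S/(h))$, hence lies in $\add T_h$. The fibre product of $X$ and $R\otimes V$ over $X/X'$ splits in two ways, giving
\[
X\oplus(zR\otimes V)\cong X'\oplus(R\otimes V).
\]
Thus $X'$ is orthogonal to $T_h$. So $X'\in\add T_h$ and $X\in\add(T_h\oplus B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2rf}]
$(1)\Rightarrow(2)$. Let $\cU$ be the subcategory of equivariant Cohen-Macaulay modules corresponding to $\cU_\Lambda$, including the projectives. We can write $\cU=\add\{M\otimes\det^j\mid j\in\Z\}$ for a single module $M$. Put $T=\widehat M\in\CM^G(R)$. Since $\det$ identifies $\Gamma/G$ with $\C^*$, the module $T$ is rigid. It is stable under $-\otimes\chi$, and $\add T$ contains the projectives. We must show that $T$ is cluster tilting.

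Let $\Delta=\bigoplus_j\Hom^\Gamma(M,M\otimes\det^j)$, a graded algebra whose completion is $\End(T)$. Every $\Gamma$-equivariant Cohen-Macaulay module $X$ has a resolution $0\to U_1\to U_0\to X\to0$ in which $U_0\to X$ is a right $\cU$-approximation and $U_1\in\cU$. Second syzygies of graded $\Delta$-modules are represented by such modules $X$. So every graded $\Delta$-module has projective dimension at most 3. The quotient of $\End(T)$ by its radical is a graded $\Delta$-module, so $\End(T)$ has global dimension at most 3.

For any $X\in\CM^G(R)$, the module $\Hom(T,X)$ is a second syzygy, because $X$ has a copresentation by projectives. Hence there is an exact sequence $0\to T_1\to T_0\to X\to0$ with $T_i\in\add T$. If $X$ is orthogonal to $T$, this sequence splits. So $T$ is cluster tilting.

$(2)\Rightarrow(3)$. Let $K=G\cap\ker\chi$, so that $(K,G,f)$ is admissible by Corollary \ref{cor:main}. In the abelian case $K$ has index $m$ in $G$. If $r\geq1$ we apply Lemma \ref{lem:toric}, and if $r=0$ then $f=xy$ and $m=1$.

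Suppose that $\Gamma$ is not abelian and $f$ has odd degree. Then $-1\notin K$, so $K$ is cyclic of odd order. It is nontrivial, because $G/K$ is abelian and $G$ is not. The centraliser of $K$ is abelian, so some element of $G$ exchanges the two eigenlines of $K$. This element reverses the chain of $|K|-1$ exceptional curves and exchanges the two middle ones. This contradicts admissibility.

$(3)\Rightarrow(1)$. In the abelian case let $K=G\cap\ker\chi$. Then $(K,\Gamma,f)$ is admissible by Lemma \ref{lem:toric} (trivially so if $r=0$), since $\Gamma^\circ$ preserves every component. In the non-abelian case let $K=\{\pm1\}$, and choose coordinates with $f$ coprime to $xy$. Then $Y_K$ has one exceptional curve and $C$ is a disjoint union of smooth branches, so the triple is again admissible. In both cases $\chi$ and $\det$ are trivial on $K$.

Let $T=\bigoplus_i\widehat M_i$ be given by Lemma \ref{lem:level}. Put $\Gamma_0=K\Gamma^\circ$, a normal subgroup of finite index in $\Gamma$. Define
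\[
\cU=\{X\in\cD\mid\widehat X\in\add T\text{ in }\sCM^K(R)\}.
\]
This subcategory is rigid, and it is stable under $[2]$ and $\nu_2$. Since $T$ is $\Gamma$-stable, $\cU$ contains the modules $\Ind_{\Gamma_0}^\Gamma(M_i\otimes\eta)$, where $\eta$ runs over the characters of $\Gamma_0/K\cong\C^*$.

Conversely, let $X\in\cU$. Factor the identity of $\widehat X$ through $\add T$ and take the component of weight zero. This shows that $X|_{\Gamma_0}\in\add\{M_i\otimes\eta\}$. As $X$ is a summand of $\Ind(X|_{\Gamma_0})$, every indecomposable of $\cU$ is a summand of some $\Ind(M_i\otimes\eta)$. Hence $\cU$ has finitely many $\nu_2$-orbits, and it is functorially finite. Moreover each of its indecomposables has a level, because the $\Gamma$-conjugates of $M_i\otimes\eta$ all have the same level.

If $\Ext^1(\cU,X)=0$, then Frobenius reciprocity shows that $\widehat X$ is orthogonal to $T$, so $X\in\cU$. The other orthogonality condition follows by Serre duality. Thus $\cU$ is cluster tilting. Tensoring with $\det$ raises the level by one, so Lemma \ref{lem:slice} applies with $\phi$ equal to minus the level.
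\end{proof}

\begin{rmk}\label{rmk:qp}
Let $\Lambda$ be a basic algebra as in Theorem \ref{thm:2rf}(1), and let $T$ be the object in the proof of $(1)\Rightarrow(2)$. The stable endomorphism algebra of $T$ is Morita equivalent to the 3-preprojective algebra of $\Lambda$. By \cite[Theorem 3.11]{HI11}, the latter is the Jacobian algebra of a self-injective quiver with potential, of which $\Lambda$ is a truncation. The number of simple $\Lambda$-modules is given by Proposition \ref{prop:count} applied to $G$, after discarding the projective summands.
\end{rmk}

\section{Examples}\label{sec:ex}

\subsection{Grassmannians}
Take $p=k$, $q=n-k$ and $f=x^k-y^{n-k}$. Then $\CM^G(R)$ is the category of \cite{JKS16}, and the characters of $G$ act by rotation. The strict transform in $Y_G$ is one smooth branch, meeting the $k$-th exceptional curve transversally. So Proposition \ref{prop:count} gives the familiar number $k(n-k)+1$.

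By Corollary \ref{cor:main}(2) and Lemma \ref{lem:toric}, there is a cluster tilting object invariant under a rotation of order $m$ if and only if $k\equiv0,\pm1\pmod m$. In particular, by \cite{Pas20,PTZ19}, if the category has any self-injective cluster tilting object, then it has one coming from a Postnikov diagram.

In this case $\cD$ is the derived category of $\C A_{p-1}\otimes\C A_{q-1}$, the tensor product of two path algebras of type $A$ \cite{FU11}. Thus, for $p,q\geq2$, this tensor product is derived equivalent to a 2-representation finite algebra if and only if $p\equiv0,\pm1$ modulo $(p+q)/\gcd(p,q)$.

\subsection{Several branches}
For $f$ as in \eqref{eq:abelian}, each factor $x^p-\lambda_iy^q$ contributes $pq+1$ to the count of Proposition \ref{prop:count}, and each axis contributes $p+q$. So the algebras of Theorem \ref{thm:2rf} have
\[
r(pq+1)+(\epsilon+\delta-1)(p+q)
\]
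simple modules. The congruence holds whenever $p=1$ or $q=1$. For arbitrary $p$ and $q$, it holds whenever $\epsilon=\delta$ and $p+q$ divides $r$. The parameters $\lambda_1,\dots,\lambda_r$ are never restricted.

\subsection{Singular branches}
Let $G=\{\pm1\}$, so that $Y_G$ has a chart with coordinates $u=x/y$ and $v=y^2$. The strict transform of $x^3=y^5$ is $u^3=v$, so this curve has an equivariant cluster tilting object. The strict transform of $x^3=y^7$ is $u^3=v^2$, so this curve has none.

For $f=(x^3-y^5)(x^5-y^3)$ both branches become smooth, and $\chi$ is trivial. So $\sCM^G(R)$ has cluster tilting objects with six indecomposable summands, and all of them are self-injective. Without the group there is no cluster tilting object, by Theorem \ref{thm:bikr}.

\subsection{Non-abelian groups}
Let $G$ be the binary icosahedral group and let $f$ be its invariant of degree 12. The strict transform is one smooth branch. It meets only the curve at the end of the long arm of $E_8$, and it does so transversally. Hence $\sum_\alpha C\cdot E_\alpha=58$, and we obtain a 2-representation finite algebra with $1+58-9=50$ simple modules.

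The condition on exceptional curves in the definition of admissibility cannot be dropped. Let $G$ be the binary dihedral group of order 12, and let $f=x^3+\sqrt{-1}\,y^3$. Then $K=\ker\chi$ has order 3, and the strict transform in $Y_K$ is a single smooth branch. But $G$ exchanges the two exceptional curves, so $\sCM^G(R)$ has no self-injective cluster tilting object.

\end{document}
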